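\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{qthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\bdy}{\partial}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal L}

\title[Minimal surfaces and boundary slopes]{Minimal surfaces of bounded index have finitely many boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The essential surfaces in a knot manifold realize finitely many boundary slopes. We show that the same is true of the embedded minimal surfaces of bounded Morse index in a manifold with one cusp, with no restriction on genus or area. Outside a fixed finite set, the length of the slope is at most quadratic in the index. The proof rests on a new estimate: the part of a minimal surface that is unstable at a small scale has area and total curvature bounded linearly by the index alone.
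\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In \cite{Bac}, Bachman assigned to surfaces in 3-manifolds a {\it topological index}, designed to imitate the Morse index of a minimal surface. Bachman, Derby-Talbot and Sedgwick \cite{BDS} pursued the comparison for surfaces that meet the tetrahedra of a triangulation in triangles and helicoids. There the index pays for the turns of the helicoids, and they study the signed number of turns. Their method is to count, with signs, the intersections of two compatible surfaces. It goes back to the following theorem of Hatcher (see also \cite{JS}):

\begin{qthm}[\cite{Hat}]
Let $X$ be a compact, orientable, irreducible 3-manifold whose boundary is a torus. Only finitely many slopes on $\bdy X$ are realized by incompressible, $\bdy$-incompressible surfaces.
\end{qthm}

In this paper we carry these ideas to the other side of the comparison, where the surfaces are critical points for area and the index is the Morse index. Such surfaces may be compressible, and they may realize infinitely many slopes (see Example \ref{e:helicoid}). We show that this can only happen at the expense of index.

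By a {\it cusped manifold} we mean a complete, orientable Riemannian 3-manifold $(M,g)$ that is the union of a compact piece and one hyperbolic cusp
\[T\times[1,\infty), \qquad g=z^{-2}(g_T+dz^2),\]
where $(T,g_T)$ is a flat torus. The compact piece may have any topology and any metric. The main examples are the one-cusped hyperbolic manifolds of finite volume.

Minimal surfaces in $M$ are assumed to be properly embedded and two-sided, with finitely many ends, each $C^2$-asymptotic to a totally geodesic annulus $\gamma\times[1,\infty)$. This is the usual behavior of ends of finite topology in a cusp \cite{CHR}. Since the ends are disjoint, they all have the same {\it slope} $\gamma$. We write $|\gamma|$ for its length in $g_T$, and $\Delta(\gamma,\beta)$ for the intersection number of two slopes. The Morse index of $\Sigma$ is denoted $\Ind(\Sigma)$. Our main result is the following.

\begin{thm}
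\label{t:main}
Let $M$ be a cusped manifold. There is a finite set $\mathcal B$ of slopes and a constant $C$ with the following property. If $\Sigma$ is a minimal surface in $M$ with $m\ge1$ ends of slope $\gamma$, then for some $\beta\in\mathcal B$,
\[m^2\,|\gamma|\,\Delta(\gamma,\beta)\ \le\ C\,\Ind(\Sigma)^2.\]
\end{thm}

Neither the genus nor the area of $\Sigma$ appears. By contrast, the bounds on slopes that come from the Gauss--Bonnet formula, as in \cite{HRW}, depend on the genus. We record three consequences. The first is Hatcher's theorem for each value of the index.

\begin{cor}
The stable minimal surfaces in $M$ have their slopes in $\mathcal B$. For $n\ge2$, those of index at most $n$ realize at most $Cn^2\log n$ slopes, where $C$ depends only on $M$.
\end{cor}

Indeed, $\Delta(\gamma,\beta)$ is at most a constant times $n$, and for each value $\Delta\geq 1$ the theorem leaves $O(n^2/\Delta)$ choices for $\gamma$.

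\begin{cor}
If $\gamma\notin\mathcal B$, then $m\le C\Ind(\Sigma)$ and $|\gamma|\le C\Ind(\Sigma)^2$.
\end{cor}

Away from finitely many directions the growth of the index is at least linear, since $\Delta(\gamma,\beta)$ is then comparable to $|\gamma|$.

\begin{cor}
For each $\theta>0$ there is a $c>0$ such that $\Ind(\Sigma)\ge c\,m|\gamma|$ whenever $\gamma$ makes an angle of at least $\theta$ with every slope in $\mathcal B$.
\end{cor}

To prove Theorem \ref{t:main} we need a geometric counterpart of the principle that index pays for twisting. The difficulty is that arbitrarily many sheets may be joined inside one small ball, so that counting disjoint unstable balls does not bound the amount of surface involved. The next theorem overcomes this, and is of independent interest. It does not require embeddedness.

\begin{thm}
\label{t:unstable}
Let $\Sigma$ be a closed, two-sided, immersed minimal surface in a closed, orientable Riemannian 3-manifold, with second fundamental form $A$. Let $U_r$ be the set of points of $\Sigma$ whose intrinsic ball of radius $r$ is unstable. Then for all $r\le r_0$,
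\[\frac{\Area(U_r)}{r^2}+\int_{U_r}|A|^2\ \le\ C\,\Ind(\Sigma).\]
Here $C$ is universal, and $r_0>0$ depends only on a bound for the ambient sectional curvature.
\end{thm}

The closest earlier results are these. Song \cite{Song} bounded, in terms of the index, the genus and area of the part of a surface where the number of sheets is bounded. Caniato \cite{Can} recently bounded the genus by a constant times $\Ind+\Area$; Theorem \ref{t:unstable} shows that the unstable part accounts for the first term with no help from the second. For index below a fixed bound, the regions of high curvature were described by Chodosh, Ketover and Maximo \cite{CKM}, and with linear estimates by Meeks and P\'erez \cite{MP}, at scales that depend on the bound. Branched surfaces have been used to study minimal surfaces of index at most one \cite{CG}, and of bounded index in closed manifolds \cite{Max}. Our proof of Theorem \ref{t:unstable} combines Caniato's spectral inequality with the method that Pogorelov \cite{Pog} and Colding and Minicozzi \cite{CM} used to bound the area of stable disks.

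Example \ref{e:helicoid} shows that the exponent $2$ in the bound $|\gamma|\le C\Ind(\Sigma)^2$ cannot be lowered below $1$. We have not determined the best exponent, and we prove nothing about which slopes do occur.

In the next section we estimate the {\it unstable part} of a minimal surface. In Section \ref{s:sheets} we divide the rest of the surface into {\it sheets}. In Section \ref{s:classes} we sort minimal surfaces into finitely many {\it classes}, which play the role of the compatibility classes of \cite{BDS}, and we turn the count of sheets into a cohomology class. Theorem \ref{t:main} is then proved by evaluating this class on the curves that bound the unstable part. The resulting number is our substitute for net twisting.

\section{The {\it unstable part} of a minimal surface}
\label{s:unstable}

For a continuous function $V$ on a Riemannian surface, let
\[Q_V(f)=\int |\nabla f|^2-Vf^2.\]
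We write $\ind(V)$ for the index of $Q_V$ on compactly supported Lipschitz functions, and $V_+=\max(V,0)$. The genus of a disconnected surface is the sum of the genera of its components.

The first lemma is Caniato's inequality \cite{Can} with a cutoff function inserted. The proof is his, and we repeat it to show that the cutoff does no harm.

\begin{lem}
\label{l:spectral}
Let $S$ be an oriented Riemannian surface with $\ind(V)\le I$. Let $\Omega\subset S$ be a compact subsurface, and let $\phi:S\to[0,1]$ be a Lipschitz function that vanishes outside $\Omega$. Then for every integer $N\ge2$,
\[\int V\phi^2-|\nabla\phi|^2\ \le\ 4\pi(\genus(\Omega)+N)+\frac IN\int V_+\phi^2.\]
\end{lem}

\begin{proof}
Embed $\Omega$ conformally in a closed, connected Riemann surface $\bar S$ of the same genus. By the Riemann--Roch theorem there is a holomorphic map $[\zeta]:\bar S\to\mathbb{CP}^{N-1}$, of degree less than $\genus(\Omega)+N$, whose image lies in no hyperplane. Let $\Psi=\zeta\zeta^*/|\zeta|^2$. This is a map to the unit sphere in the space of Hermitian matrices, and its Dirichlet energy is $4\pi$ times the degree.

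Let $\omega$ be a smooth positive area form on $\bar S$ that dominates $V_+\phi^2\,dA$, and let $w$ be its total mass. After a projective transformation we may assume that
\[\int\Psi\,\omega=\frac wN\,\mathrm{Id}.\]
This is the balancing theorem of \cite{BLY}. The transformation is found by minimizing the proper function $G\mapsto\int\log(|G\zeta|/|\zeta|)\,\omega$ on $SL_N(\mathbb C)$.

For a Hermitian matrix $H$, put $f_H=\tr(H\Psi)$. By Cauchy--Schwarz, $f_H^2\le\tr(H^2\Psi)$, and so
\[Q_V(\phi f_H)\ge-\int f_H^2\,\omega\ge-\frac wN\tr(H^2).\]
Hence the quadratic form $H\mapsto Q_V(\phi f_H)$ has at most $I$ negative eigenvalues, each at least $-w/N$. Since $|\Psi|=1$, taking its trace gives
\[\int|\nabla\phi|^2+\phi^2|\nabla\Psi|^2-V\phi^2\ \ge\ -\frac{Iw}N.\]
Now use $\phi\le1$, and let $w$ decrease to $\int V_+\phi^2$.
\end{proof}

We will also use the classical estimate of Fiala and Hartman for the lengths of parallel curves \cite{Fia}, \cite{Har}, \cite[Chapter 4]{SST}, applied to the union of small circles about finitely many points. Let $S$ be a complete surface with Gauss curvature $K$, let $d$ be the distance to a finite set, and let $\Omega_t=\{d\le t\}$. The estimate says that for almost every $t$ the set $\Omega_t$ is a subsurface with piecewise smooth boundary, whose length satisfies
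\begin{equation}
\label{e:FH}
L(t)\le\int_0^t\Big(2\pi\chi(\Omega_s)-\int_{\Omega_s}K\Big)\,ds.
\end{equation}

\begin{pro}
\label{p:area}
Let $S$ be a complete oriented surface of finite genus with $K\le\frac1{10}$, and let $I=\ind(-2K-\frac1{10})$. Let $d$ be the distance to a set of $n\ge1$ points. If $\int(1+|K|)e^{-d}$ is finite, then
\[\int_S(1+|K|)\,e^{-d}\ \le\ C(n+I),\]
where $C$ is universal.
\end{pro}

\begin{proof}
We may assume that $I$ is finite. Put
\[\mathcal A=\int_Se^{-d},\qquad \mathcal G=-\int_SKe^{-d},\qquad \Gamma=4\pi\int_0^\infty\genus(\Omega_t)\,e^{-t}\,dt.\]
Each component of $\Omega_s$ contains one of the $n$ points, so $\chi(\Omega_s)\le2n-2\genus(\Omega_s)$. Insert this in (\ref{e:FH}) and integrate against $e^{-t}dt$. By the coarea formula,
\begin{equation}
\label{e:GB}
\Gamma\le\mathcal G-\mathcal A+4\pi n.
\end{equation}

Next apply Lemma \ref{l:spectral} with $V=-2K-\frac1{10}$, $N=50I+2$, $\Omega=\Omega_t$, and $\phi_t=\min(1,(t-d)_+)$. Since $V_+\le V+\frac3{10}$, we obtain
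\[1.96\int(-K)\phi_t^2-0.104\int\phi_t^2-\int|\nabla\phi_t|^2\ \le\ 4\pi(\genus(\Omega_t)+N).\]
Integrate this against $e^{-t}dt$ as well. At almost every point of $S$,
\[\int_0^\infty\phi_t^2\,e^{-t}dt=a\,e^{-d},\qquad\int_0^\infty|\nabla\phi_t|^2e^{-t}dt=b\,e^{-d},\]
where $a=2-4/e=0.528\ldots$ and $b=1-1/e=0.632\ldots$. Together with (\ref{e:GB}), this gives
\[(1.96\,a-1)\,\mathcal G+(1-b-0.104\,a)\,\mathcal A\ \le\ 4\pi(n+N).\]
The first coefficient lies between $0.035$ and $0.036$, and the second exceeds $0.31$. As $\int|K|e^{-d}\le\mathcal G+\frac15\mathcal A$, the left side is at least $0.035\int(1+|K|)e^{-d}$.
\end{proof}

In a cusp we will need to let the scale vary from point to point.

\begin{lem}
\label{l:scale}
Let $(M,g)$ be an orientable 3-manifold with sectional curvatures in $[-\Lambda,\Lambda]$, and let $\rho>0$ be a smooth function with $|\nabla^2\log\rho|\le\Lambda$. Let $\Sigma$ be a two-sided immersed minimal surface, and give it the metric induced by $\hat g=\rho^{-2}g$, with curvature $\hat K$. If $\sup\rho$ is less than a constant depending only on $\Lambda$, then
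\[\hat K\le\tfrac1{10},\qquad\ind(-2\hat K-\tfrac1{10})\le\Ind(\Sigma),\qquad\rho^2|A|^2\le2|\hat K|+1.\]
\end{lem}

\begin{proof}
As $\Sigma$ is minimal, the Laplacian of $\log\rho$ on $\Sigma$ is the trace of its ambient Hessian. The Gauss equation and the formula for conformal change therefore give $\hat K=-\frac12\rho^2|A|^2+O(\Lambda\rho^2)$. Written in the metric $\hat g$, the second variation of area is $Q_V$ with
\[V=\rho^2(|A|^2+\Ric(\nu,\nu))=-2\hat K+O(\Lambda\rho^2).\]
All three claims follow, since lowering a potential cannot raise its index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unstable}]
Suppose $U_r\neq\emptyset$, and let $P$ be a maximal $2r$-separated subset of $U_r$. The open balls of radius $r$ about the points of $P$ are disjoint and unstable, so $|P|\le\Ind(\Sigma)$. Every point of $U_r$ is within $2r$ of $P$. Now apply Lemma \ref{l:scale} with $\rho=r$, and then Proposition \ref{p:area}.
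\end{proof}

\section{The {\it sheets} of a minimal surface}
\label{s:sheets}

From here on $M$ is a cusped manifold and $\Sigma$ is a minimal surface in $M$, with $m\geq 1$ ends of slope $\gamma$ and with finite index $I$. The letter $C$ denotes constants that do not depend on $\Sigma$.

Fix a smooth $F:(0,\infty)\to(0,1]$ with $F(s)=1$ for $s\le1$ and $F(s)=1/s$ for $s\ge2$. Let $\rho=\lambda F(z/z_0)$ in the cusp and $\rho=\lambda$ elsewhere. The derivatives of $\log\rho$ are bounded independently of $\lambda$ and of $z_0\geq 1$. We may therefore fix $\lambda$ so small that, for every $z_0$, Lemma \ref{l:scale} applies and $\hat g=\rho^{-2}g$ is nearly Euclidean when pulled back to unit balls by its exponential map. The constant $z_0$ will be chosen shortly. For $z\ge2z_0$ the metric $\hat g$ is the flat product $(\lambda z_0)^{-2}(g_T+dz^2)$.

{\it Unless stated otherwise, distances, lengths, areas and angles now refer to $\hat g$.}

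We use Schoen's estimate \cite{Sch}, \cite{RST}: there is a constant $c_0$, depending only on $M$, such that $|A|(x)\le c_0/r$ whenever $r\le1$ and the intrinsic $g$-ball of radius $r$ about $x$ is stable.

\begin{lem}
\label{l:flatpart}
There is a finite set $P\subset\Sigma$ whose intrinsic distance function $d$ has the following properties.
\begin{enumerate}
\item $\Area\{d\le4\}\le CI$.
\item On $\{d\ge2\}$ the second fundamental form of $\Sigma$ in $\hat g$ is bounded by a constant that depends on neither $\Sigma$ nor $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the set where $\rho|A|>2c_0$. The unit ball about $x\in Z$ contains the $g$-ball of radius $\rho(x)/2$, and so it is unstable. Let $P$ be a maximal $2$-separated subset of $Z$. Then $|P|\le I$ and $Z\subset\{d<2\}$, which gives (2). If $P$ is empty then $d=\infty$ and (1) is trivial. Otherwise (1) follows from Lemma \ref{l:scale} and Proposition \ref{p:area}. The integral in that proposition is finite because the ends of $\Sigma$ have bounded curvature and linear area growth in $\hat g$.
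\end{proof}

\begin{dfn}
The {\it flat part} of $\Sigma$ is $\Sigma_0=\{d\ge3\}$.
\end{dfn}

Note that $\Sigma_0$ contains every point of $\Sigma$ at which $z$ is large enough. Embeddedness forces nearby pieces of the flat part to be nearly parallel.

\begin{lem}
\label{l:parallel}
There is an $\epsilon>0$, independent of $\Sigma$ and $z_0$, with the following property. If $x,y\in\Sigma_0$ are joined by a path in $M$ of length at most $10\epsilon$, then their normal lines, compared by parallel translation along the path, make an angle of less than $1/100$.
\end{lem}

\begin{proof}
Pull back $\Sigma$ and the path by the exponential map at $x$. By Lemma \ref{l:flatpart}(2), each endpoint of the path lies on a disk in the preimage of $\Sigma$ that is a graph, of definite size and bounded Hessian, over its tangent plane. If the angle were at least $1/100$ and $\epsilon$ were small, the two disks would cross transversely. But the preimage of $\Sigma$ is embedded.
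\end{proof}

We now fix $z_0$ so large that the tori $T\times\{z\}$, $z\ge2z_0$, have diameter at most $\epsilon$. Let $E=T\times[3z_0,\infty)$, and let $W$ be the closed $\epsilon/2$-neighborhood of $\Sigma_0$ in $M$.

\begin{lem}
\label{l:linefield}
There is a continuous line field $\xi$ on $W\cup E$ such that
\begin{enumerate}
\item on $E$ the line $\xi$ depends only on $z$, so that $\xi$ is orientable there;
\item if $y$ is joined to $x\in\Sigma_0$ by a path of length at most $\epsilon/2$, then $\xi(y)$ makes an angle of less than $1/10$ with the translate of the normal line at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a locally finite cover of $M$ by two kinds of sets: slabs $T\times(a,b)\subset\{z>2z_0\}$ of thickness at most $\epsilon$, and convex balls of diameter at most $\epsilon$ that miss $E$. Choose a partition of unity whose members depend only on $z$ over $E$.

For each set $O$ of the cover that comes within $\epsilon$ of $\Sigma_0$, carry a normal line of $\Sigma_0$ to $O$ along a path of length at most $\epsilon$. Spread it over $O$ by parallel translation, radially if $O$ is a ball. By Lemma \ref{l:parallel}, two such fields differ by less than $1/100$ where they overlap, and each satisfies (2) with $1/100$ in place of $1/10$. We may thus average them using the partition of unity. This defines $\xi$ on $W$, and on every torus $T\times\{z\}\subset E$ that meets $W$. Over the remaining intervals of $z$, interpolate along shortest paths in $\mathbb{RP}^2$.
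\end{proof}

Fix a number $\mu\ll\epsilon$, much smaller than the injectivity radius of $\hat g$. Fix also a triangulation of $M$ whose simplices have diameter at most $\mu$. We require that $E$ be a subcomplex, made by stacking copies of one triangulated $T\times[0,1]$ whose vertices lie on its boundary and whose projection to $T$ is simplicial. These choices do not depend on $\Sigma$. By periodicity, the balls $B(p,20\mu)$ about the vertices have bounded overlap, and the cover by open stars has a positive Lebesgue number.

\begin{dfn}
A {\it sheet} at a vertex $p$ is a component of $\Sigma\cap B(p,20\mu)$ that meets both $\Sigma_0$ and $B(p,10\mu)$. A sheet is {\it marginal} if it is not contained in $\Sigma_0$. We let $D_p$ denote the number of marginal sheets at $p$.
\end{dfn}

By Lemma \ref{l:flatpart}(2) and the smallness of $\mu$, a sheet is a nearly flat disk of area at least $\mu^2$. It is transverse to $\xi$, separates $B(p,20\mu)$, and meets each smaller ball in a connected set. Thus, once $\xi$ is oriented near $p$, each sheet has an upper and a lower side. For $x\in B(p,20\mu)$ define
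\[u_p(x)=\tfrac12\big(\#\{\text{sheets at $p$ below }x\}-\#\{\text{sheets at $p$ above }x\}\big).\]
Reversing the orientation of $\xi$ changes the sign of $u_p$. If there are no sheets at $p$ then $u_p=0$.

\begin{lem}
\label{l:count}
The functions $u_p$ have the following properties.
\begin{enumerate}
\item $u_p$ is constant along every arc of $\Sigma$ in $B(p,20\mu)$.
\item Suppose $p$ and $q$ span an edge, and the orientations of $\xi$ at $p$ and $q$ agree. Then $u_p-u_q$ varies by at most $D_p+D_q$ on $B(p,3\mu)$.
\item $\sum_pD_p\le CI$.
\end{enumerate}
\end{lem}

\begin{proof}
An arc of $\Sigma$ either lies in a given sheet or misses it, which proves (1).

For (2), note that a sheet which misses $B(p,3\mu)$ contributes a constant. Any other sheet, at $p$ or at $q$, meets this ball in a single component of $\Sigma\cap B(p,3\mu)$. If that component meets $\Sigma_0$, then it lies in a sheet at $p$ and in a sheet at $q$, and their contributions to $u_p-u_q$ cancel. If it does not, then the sheet is marginal, and its contribution varies by at most $1$.

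Finally, a marginal sheet lies in $\{d\le4\}$ and has area at least $\mu^2$. So (3) follows from Lemma \ref{l:flatpart}(1) and bounded overlap.
\end{proof}

\section{The {\it class} of a minimal surface}
\label{s:classes}

Let $Y$ be the union of $E$ and all simplices that come within $2\mu$ of $\Sigma_0$. Then $\xi$ is defined on $Y$. Let $\cL$ be the local system on $Y$ with fiber $\mathbb R$, twisted by the orientations of $\xi$. It is trivial over $E$, where we fix a trivialization. Let $Y_0$ be the finite subcomplex obtained from $Y$ by removing the interior of $E$. Vertical projection is a simplicial deformation retraction $\pi:Y\to Y_0$.

\begin{dfn}
The {\it class} of $\Sigma$ is the pair consisting of $Y_0$ and the isomorphism type of $\cL$ on $Y_0$.
\end{dfn}

There are finitely many classes, since $Y_0$ is a subcomplex of a fixed finite complex and $\cL$ is determined by an element of $H^1(Y_0;\mathbb Z_2)$. A constant that depends only on the class may therefore be absorbed into $C$.

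We identify $T$ with $\bdy E$, and write $\alpha\cdot\beta$ for the algebraic intersection number on $T$. Let $\Pi$ be the image of the restriction map
\[H^1(Y;\cL)\to H^1(T;\mathbb R).\]
The next lemma is the form that Hatcher's argument takes here.

\begin{lem}
\label{l:duality}
Either $\Pi=H^1(T;\mathbb R)$, or $\Pi$ is spanned by the class $\alpha\mapsto\alpha\cdot\beta$ for some slope $\beta$. The subspace $\Pi$ depends only on the class of $\Sigma$.
\end{lem}

\begin{proof}
The subspace $\Pi$ is rational and is determined by $(Y_0,\cL)$, so we need only show that it is nonzero. Thicken $Y_0$ to a compact orientable 3-manifold $X\subset M$ that deformation retracts to it and has a parallel copy of $T$ as a boundary component. As $\cL\otimes\cL$ is trivial, cup product is a symplectic form on $H^1(\bdy X;\cL)$. By Poincar\'e--Lefschetz duality the image $R$ of $H^1(X;\cL)$ is its own annihilator. If $\Pi$ were zero, the summand $H^1(T;\mathbb R)$ would annihilate $R$, and hence lie in $R$. This would force $\Pi=H^1(T;\mathbb R)$, a contradiction.
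\end{proof}

\begin{lem}
\label{l:correct}
Let $c$ be a simplicial 1-cochain on $Y$ with coefficients in $\cL$, and suppose the sum of $|\delta c|$ over all triangles is at most $D$. Then there is a cocycle $h$ with $|h-c|\le CD$ on every edge.
\end{lem}

\begin{proof}
The statement is unchanged if we add a coboundary to $c$. So we may assume that $c$ vanishes on the vertical edges of $E$. Any other edge $e$ of $E$ is joined to $\pi(e)$ by a strip of distinct triangles, each with one vertical side. Thus $|c(e)-c(\pi(e))|\le D$. On the finite complex $Y_0$, linear algebra gives a cocycle $h_0$ with $|h_0-c|\le CD$. Take $h=\pi^*h_0$.
\end{proof}

Far out in the cusp the ends of $\Sigma$ are nearly parallel, and $\xi$ is nearly normal to all of them. So $\xi$ gives the same coorientation to the $m$ curves of $\Sigma\cap(T\times\{z\})$. We orient $\gamma$ so that a loop $\alpha$ in $T\times\{z\}$ crosses these cooriented curves $m\,\alpha\cdot\gamma$ times algebraically.

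If $\sigma$ is an oriented loop in $\Sigma_0$, a unit normal to $\Sigma$ orients $\xi$ along $\sigma$. This makes $\sigma$ a cycle with coefficients in $\cL$. We denote its length by $\ell(\sigma)$.

\begin{lem}
\label{l:cocycle}
Let $\sigma$ range over the loops in $\Sigma_0$.
\begin{enumerate}
\item If a cocycle $f$ satisfies $|f|\le1$ on all edges, then $|f(\sigma)|\le C\ell(\sigma)$.
\item There is a cocycle $h$ such that
\[|h(\sigma)|\le CI\,\ell(\sigma)\qquad\text{and}\qquad|h(\alpha)-m\,\alpha\cdot\gamma|\le CI\]
for every $\sigma$, and for each $\alpha$ in a fixed basis of $H_1(T;\mathbb Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma$ lies in the open star of a vertex, then every cocycle vanishes on it. Otherwise $\ell(\sigma)$ is at least the Lebesgue number, and we can cut $\sigma$ into $k\le C\ell(\sigma)$ arcs $\sigma_i$, each in the open star of a vertex $p_i$. These stars lie in $Y$, and $\sigma$ is homotopic in $Y$ to the edge loop $p_1p_2\cdots p_kp_1$. This proves (1).

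For (2), order the vertices and define a cochain with coefficients in $\cL$ by
\[c(pq)=u_p(q)-u_p(p)\qquad(p<q).\]
By Lemma \ref{l:count}(2), the same formula holds for $p>q$ up to an error of $D_p+D_q$. For the same reason $|\delta c|\le C(D_p+D_q+D_r)$ on each triangle $pqr$. By Lemma \ref{l:count}(3) the sum of $|\delta c|$ is at most $CI$. Let $h$ be the cocycle given by Lemma \ref{l:correct}, so that $|h-c|\le CI$ on every edge.

Represent each basis element $\alpha$ by a fixed edge loop in $T$, and translate it far up the cusp. There all of $\Sigma$ is flat, so $c$ counts every crossing with $\Sigma$, and $c(\alpha)=m\,\alpha\cdot\gamma$. The loop has a bounded number of edges, which gives the second inequality.

For the first inequality, orient $\xi$ near each $p_i$ by the normal along $\sigma$. By Lemma \ref{l:count}(1), the number
\[a_i=u_{p_i}(p_i)-u_{p_i}(x)\]
is the same for all $x\in\sigma_i$. Take $x$ to be the common endpoint of $\sigma_i$ and $\sigma_{i+1}$. Then Lemma \ref{l:count}(2) and (3) give
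\[u_{p_i}(p_{i+1})-u_{p_i}(x)=a_{i+1}+O(I).\]
Hence $h(p_ip_{i+1})=a_{i+1}-a_i+O(I)$. Summing around the loop, the terms $a_i$ cancel, and $|h(\sigma)|\le CIk$.
\end{proof}

\section{Main Proof}

The last ingredient is that the flat part of $\Sigma$ is a homology from its ends to a short collection of curves.

\begin{lem}
\label{l:stokes}
There are loops $\sigma_1,\dots,\sigma_s$ in $\Sigma_0$, of total length at most $CI$, such that $m\gamma=\sum_j\sigma_j$ in $H_1(Y;\cL)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:flatpart}(1) and the coarea formula, there is a $t\in(3,4)$ for which $\{d=t\}$ is a union of piecewise smooth loops of total length at most $CI$. For large $z_*$, let $\Sigma_1$ be the result of removing $\{d<t\}$ and $\{z>z_*\}$ from $\Sigma$. This is a compact surface in $Y$ transverse to $\xi$. Since $M$ is oriented, a local orientation of $\xi$ orients $\Sigma_1$. Thus $\Sigma_1$ is a 2-chain with coefficients in $\cL$.

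The boundary of this chain consists of the loops in $\{d=t\}$ and the $m$ curves in $T\times\{z_*\}$. The latter all have the same coorientation by $\xi$, and $\Sigma_1$ lies below each of them. So they contribute $\pm m\gamma$, with no cancellation. Orienting the loops of $\{d=t\}$ suitably gives the result.
\end{proof}

The loops $\sigma_j$ surround the places where $\Sigma$ twists or forms necks, and so they stand in for the axes of the helicoids in \cite{BDS}. We can now prove Theorem \ref{t:main}.

\begin{proof}
Let $\mathcal B$ consist of the slopes $\beta$ given by Lemma \ref{l:duality}, one for each class in which $\Pi$ is a line, together with one arbitrary slope $\beta_0$. This set is finite. Let $\Sigma$ be as in the theorem; we may assume that its index $I$ is finite.

Suppose first that $\Pi=H^1(T;\mathbb R)$. Choose cocycles $f_1,f_2$ on $Y_0$, depending only on the class, that restrict to a basis of $H^1(T;\mathbb R)$. Pull them back to $Y$ by $\pi$. By Lemma \ref{l:stokes} and Lemma \ref{l:cocycle}(1),
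\[m\,|f_i(\gamma)|\le\sum_j|f_i(\sigma_j)|\le CI\qquad(i=1,2).\]
Hence $m|\gamma|\le CI$. As $\Delta(\gamma,\beta_0)\le C|\gamma|$, the theorem holds with $\beta=\beta_0$.

Now suppose that $\Pi$ is the line determined by $\beta\in\mathcal B$, and let $h$ be the cocycle of Lemma \ref{l:cocycle}(2). There is a real number $\tau$ such that $h(\alpha)=\tau\,\alpha\cdot\beta$ for all $\alpha\in H_1(T)$. The second inequality of that lemma then says
\[|m\gamma-\tau\beta|\le CI,\]
where the norm on $H_1(T;\mathbb R)$ is that of $g_T$. It follows that
\begin{equation}
\label{e:linear}
m\,\Delta(\gamma,\beta)\le CI\qquad\text{and}\qquad m|\gamma|\le C|\tau|+CI.
\end{equation}
On the other hand, Lemma \ref{l:stokes} and the first inequality of Lemma \ref{l:cocycle}(2) give
\begin{equation}
\label{e:quadratic}
|\tau|\,m\,\Delta(\gamma,\beta)=|h(m\gamma)|\le\sum_j|h(\sigma_j)|\le CI\sum_j\ell(\sigma_j)\le CI^2.
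\end{equation}
Combining (\ref{e:linear}) and (\ref{e:quadratic}),
\[m^2|\gamma|\,\Delta(\gamma,\beta)\le(C|\tau|+CI)\,m\,\Delta(\gamma,\beta)\le CI^2.\qedhere\]
\end{proof}

We close with the example promised in the introduction.

\begin{exa}
\label{e:helicoid}
Give $\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$ the metric
\[g=dr^2+a(r)^2d\theta^2+b(r)^2dy^2,\]
where $(a,b)=(r,1)$ near $r=0$ and $a=b=e^{-r}$ for large $r$. This is a cusped manifold. For $k\ge1$, let $H_k$ be the helicoid $\theta\equiv ky\pmod\pi$. Rotation by $\pi$ about any of its rulings is an isometry that preserves $H_k$ and reverses its normal, so $H_k$ is minimal. It is an annulus whose ends are totally geodesic, and its slope $\gamma_k$ has length comparable to $k$.

We check that $\Ind(H_k)\le Ck$. Letting $r$ take both signs, the metric induced by $g$ is $dr^2+f^2dy^2$, where $f^2=b^2+k^2a^2$, and
\[|A|^2=2k^2(a'b-ab')^2/f^4.\]
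Thus $f^2(|A|^2+\Ric(\nu,\nu))\le Ck^2$, and only $O(k)$ Fourier modes in $y$ can be unstable. The Jacobi field induced by $\bdy/\bdy\theta$ vanishes only on the axis, so each half of $H_k$ is stable. Each mode therefore contributes at most one to the index.

So infinitely many slopes can be realized by minimal surfaces in one cusped manifold, and no bound of the form $|\gamma|\le C\Ind(\Sigma)^s$ with $s<1$ holds outside a finite set of slopes.
\end{exa}

\end{document}
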